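\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Explosive instability]{Explosive instability and generic unbounded solutions for the strongly dispersive Boussinesq system}
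\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract}. We show that the Sobolev bounds known on long time intervals for the strongly dispersive (KdV--KdV) Boussinesq system cannot be continued to all times, whatever the value of $\epsilon$ and however small the data. On the line and on the plane, curl-free data tending to zero in every $H^s$ generate waves whose height is a fixed fraction of the depth on arbitrarily large sets. For a dense $G_\delta$ set of data, either the solution blows up in finite time, or its $L^2$ norm grows at least almost linearly along a sequence of times. The same holds for every Hamiltonian (abcd) system with $a=c>0$. For the BBM--BBM system, generic solutions blow up or are unbounded in every $H^\sigma$, $\sigma>0$. The main mechanism is an explosive resonance between a wave of positive energy and its second harmonic, whose energy is negative.

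\tableofcontents

\section{Introduction}

\subsection{The general setting}

Long surface waves of small amplitude over a flat bottom are described by the (abcd) Boussinesq systems of \cite{BCS1,BCL},
\begin{equation}\label{abcd}
\left\{\begin{aligned}
&(1-\epsilon b\Delta)\p_t\z+(1+\epsilon a\Delta)\na\cdot\vv v+\epsilon\na\cdot(\z\vv v)=0,\\
&(1-\epsilon d\Delta)\p_t\vv v+(1+\epsilon c\Delta)\na\z+\tfrac{\epsilon}{2}\na|\vv v|^2=\vv 0,
\end{aligned}\right.\qquad x\in\R^N,\quad N=1,2.
\end{equation}
The depth of the fluid is $1+\epsilon\z$, and $\vv v$ is a horizontal velocity, which is always assumed curl-free when $N=2$. For pure gravity waves, $a+b+c+d=\frac13$. The linearization at rest is well-posed if $b,d\ge0$ and either $a,c\le0$ or $a=c>0$. We write $u=(\z,\vv v)$.

The comparison of \eqref{abcd} with the water wave equations \cite{BCL,AL} requires Sobolev bounds on $u$. A central question is therefore how long an estimate such as
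\begin{equation}\label{bound}
\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}
\end{equation}
persists. The time scale $1/\epsilon$ was reached for most parameters in \cite{MSZ,SX,Bu,SWX}; see \cite{ST} for recent work using dispersion. The strongly dispersive, or KdV--KdV, system $a=c>0$, $b=d=0$ is harder, because the eigenvalues $\pm i|\xi|(1-\epsilon a|\xi|^2)$ of its linearization vanish at nonzero frequencies. For this system, Linares, Pilod and Saut \cite{LPS} obtained the time scale $\epsilon^{-1/2}$. Saut and Xu obtained $\epsilon^{-2/3}$, on the line in \cite{SX1} and on the plane in \cite{SX2}.

After rescaling, bounded data and small $\epsilon$ correspond to small data and $\epsilon=1$. The strongest result one could hope for is thus that \eqref{bound} holds for all times once $\epsilon$ is small. The natural setting for this question is the Hamiltonian case $b=d$, in which
\[
H(u)=\frac12\int_{\R^N}\Bigl(\z^2+(1+\epsilon\z)|\vv v|^2-\epsilon c|\na\z|^2-\epsilon a|\na\vv v|^2\Bigr)dx
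\]
is conserved. If $a,c<0$ and $b=d>0$, then $H^s$ data, $s\geq1$, that are small in $H^1$ give global solutions with $\sup_t\|u(t)\|_{H^1}\lesssim\|u(0)\|_{H^1}$. This is due to Bona, Chen and Saut \cite{BCS2} for $N=1$; see Kwak and Mu\~noz \cite{KM} for $N=2$.

The argument does not apply to two of the best known members of the family. For the KdV--KdV system, $H$ is indefinite. For the BBM--BBM system $a=c=0$, $b=d>0$, it controls at most the $L^2$ norm, and global existence is known only conditionally \cite{BCS2,AABCW}. Computations in \cite{BC} suggest that large solutions of a Boussinesq system can blow up. We are not aware of an earlier result deciding whether small Sobolev solutions of these two systems stay bounded. We prove that they do not, and that unboundedness is the typical behavior in the sense of Baire.

\subsection{The main results}

For an integer $s\ge5$, let $\cH^s$ be the space of real $(\z,\vv v)\in H^s(\R^N)$ with $\vv v$ curl-free. For the systems considered below, each $u_0\in\cH^s$ generates a unique maximal solution $u\in C([0,T^*(u_0));\cH^s)$; see Subsection \ref{sec:props}. Throughout, $N\in\{1,2\}$.

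\begin{theorem}\label{thm1}
Assume that $a=c>0$ and $b=d\ge0$.
\begin{enumerate}
\item There is $\eta_0>0$, depending only on $N$ and $b/a$, with the following property. For every $\epsilon>0$ and every $\alpha\in(0,1)$, there are curl-free Schwartz data $u_{0,j}$ and times $t_j<T^*(u_{0,j})$, with $t_j\to\infty$, such that
\[
\|u_{0,j}\|_{H^s}\to0\quad\text{for every }s,
\]
whereas the corresponding solutions satisfy
\begin{equation}\label{bigset}
\operatorname{meas}\bigl\{x\in\R^N\,:\,\epsilon\z_j(t_j,x)>\eta_0\bigr\}>t_j^{2\alpha}.
\end{equation}
\item Let $s\ge5$, and let $\gamma>s+1$ if $N=1$, $\gamma>2s+\frac32$ if $N=2$. There is $\eta>0$ such that, for every small $\epsilon$, some datum with $\|u_0\|_{H^s}\le1$ gives a solution with $\sup_x\z(t,x)>\eta/\epsilon$ at a time $t\le\epsilon^{-\gamma}$.
\end{enumerate}
\end{theorem}

Thus the rest state is nonlinearly unstable, although the linearized flow is unitary in every $H^s$. The same instability occurs near every global solution, which leads to the next result.

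\begin{theorem}\label{thm2}
Assume that $a=c>0$ and $b=d\ge0$. Let $\epsilon>0$ and $s\ge5$. For every $u_0$ in a dense $G_\delta$ subset of $\cH^s$, either $T^*(u_0)<\infty$, or there are times $t_j\to\infty$ such that
\[
\sup_x\epsilon\z(t_j,x)>\eta_0\qquad\text{and}\qquad\|\z(t_j)\|_{L^2}>t_j^{1-1/j}.
\]
\end{theorem}

The BBM--BBM system has no waves of negative energy. There, a resonance sends the energy of long waves to arbitrarily short scales.

\begin{theorem}\label{thm3}
Assume that $a=c=0$ and $b=d>0$. Let $\epsilon>0$ and $s\ge5$. For every $u_0$ in a dense $G_\delta$ subset of $\cH^s$, either $T^*(u_0)<\infty$, or
\[
\limsup_{t\to\infty}\|\z(t)\|_{H^\sigma}=\infty\qquad\text{for every }\sigma>0.
\]
\end{theorem}

A dense set meets every ball. Combining these theorems with the results of \cite{BCS2,KM} recalled above therefore settles the question for all pure gravity systems with $a=c$ and $b=d$.

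\begin{corollary}
Let $a=c=\frac16-b$ and $d=b\ge0$, and let $\epsilon>0$, $s\ge5$. All sufficiently small data in $\cH^s$ give global solutions bounded in $H^1$ if and only if $b>\frac16$.
\end{corollary}

\begin{remark}
Condition \eqref{bigset} is open with respect to the data, by Proposition \ref{prop:super}. The data can therefore be taken in $C_c^\infty$ and with zero mean, as assumed in \cite{SX2}. The instability also survives a certain amount of spatial decay; see Remark \ref{rem:decay}.
\end{remark}

\begin{remark}
We do not determine which alternative occurs in Theorems \ref{thm2} and \ref{thm3}. Moreover, the times in Theorem \ref{thm1} are much longer than $1/\epsilon$. Our results limit how long \eqref{bound} can hold, and they do not address its validity on the scale $1/\epsilon$, which is asked about in \cite{SX2}.
\end{remark}

\subsection{Main ideas of the proof}

Consider the KdV--KdV system with $\epsilon=a=1$, and let $\Lambda(\xi)=\xi-\xi^3$. Linear waves have positive energy for $|\xi|<1$ and negative energy for $|\xi|>1$. At $k=\sqrt{2/5}$ one has $2\Lambda(k)+\Lambda(2k)=0$, so a wave of the first kind resonates with its second harmonic, which is of the second kind. Both can grow without changing $H$. Their normalized amplitudes satisfy
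\begin{equation}\label{SHG}
\p_tA_1=\overline{A_1}A_2,\qquad\p_tA_2=A_1^2,
\end{equation}
which has the solution $A_1=A_2=1/|t|$ for $t<0$. Such explosive interactions go back to Cherry \cite{Ch} in finite dimension. At the level of amplitude equations they are classical in plasma physics and for shear flows \cite{CRS,Ca,CA}.

A wave train has infinite $L^2$ norm, so it has to be localized. It takes a time $T$ to grow from amplitude $1/T$. To survive transport and diffraction during that time, it must occupy a region slightly longer than $T$ and slightly wider than $T^{1/2}$. This width suffices because the two waves are collinear. The initial $L^2$ norm is then about
\[
T^{-1}\,T^{(N+1)/4},
\]
which tends to zero precisely when $N\le2$. Three difficulties remain.

{\it (1) The solution must be followed up to an amplitude independent of $T$.} Errors are amplified by a large power of $T/|t|$, so we need approximate solutions of arbitrarily high order, as in \cite{Gu,Gr}. One mode of the linearization of \eqref{SHG} shifts the explosion time and grows faster than the solution itself. We integrate it partly forward and partly backward in time (Lemma \ref{lem:ode}).

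{\it (2) The mean flow leaves the strip.} It propagates in all directions and cannot be computed pointwise. We solve for it exactly and measure it in $L^2$, whereas the oscillating amplitudes are measured pointwise.

{\it (3) The final wave occupies a very large region.} Pointwise small errors are then large in $H^s(\R^N)$. We therefore treat the phase as an independent variable, using the singular system of Joly, M\'etivier and Rauch \cite{JMR}. Its energy estimates are uniform in the size of the region. The loss of derivatives is removed by the second variation of $H$, which plays the role of the good unknown of \cite{SX1,SX2}.

Resonant instabilities of nontrivial waves have been proved in other settings, for instance in \cite{LT,BFM}. There the linearized flow grows, whereas the instability in Theorem \ref{thm1} is purely nonlinear. Finally, to obtain Theorems \ref{thm2} and \ref{thm3}, we place a growing solution far from a given one and use a category argument in the spirit of Hani \cite{Ha} and G\'erard and Grellier \cite{GG}.

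\section{Preliminary}

\subsection{Definitions and notations}

We replace $u(t,x)$ by $\epsilon u(\ell t,\ell x)$, with $\ell=\sqrt{a\epsilon}$ if $a>0$ and $\ell=\sqrt{b\epsilon}$ if $a=0$. The systems under study become
\begin{equation}\label{sys}
(1-b\Delta)\p_tu+Lu+Q(u,u)=0,
\end{equation}
with either $a=1$, $b\ge0$ or $a=0$, $b=1$, and with
\[
Lu=(1+a\Delta)(\na\cdot\vv v,\na\z),\qquad
Q(u,u')=\tfrac12\bigl(\na\cdot(\z\vv v'+\z'\vv v),\na(\vv v\cdot\vv v')\bigr).
\]
Formulas are written for $N=2$. For $N=1$, one deletes the second space variable and the second component of all vectors. We set
\[
\nu=\frac{N+1}{4}<1.
\]

Let $r\in\{1,2\}$, $\vv k,\vv\omega\in\R^r$ and $0<h\le1$. A \emph{profile} is a function $U(t,X,\theta)$ with $(X,\theta)\in\MM=\R^N\times\TT^r$, where $\TT=\R/2\pi\Z$. Its trace is
\[
U^\flat(t,x)=U(t,X,\theta),\qquad X=(hx_1,\sqrt h\,x_2),\quad\theta=\vv kx_1-\vv\omega t.
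\]
Under the trace, $\p_t$ and $\na$ correspond to
\[
D_t=\p_t-\vv\omega\cdot\p_\theta,\qquad
\na_h=(\vv k\cdot\p_\theta+h\p_{X_1},\sqrt h\,\p_{X_2}).
\]
For profiles, the operators $\Delta_h,L_h,Q_h$ and the curl-free condition are defined with $\na_h$ in place of $\na$. If
\begin{equation}\label{sing}
\mathcal R(U):=(1-b\Delta_h)D_tU+L_hU+Q_h(U,U)=0,
\end{equation}
then $U^\flat$ solves \eqref{sys}. Sobolev norms on $\MM$ are taken with the ordinary derivatives in $(X,\theta)$. Since $H^2(\TT^r)\subset L^\infty$ and $dx=h^{-2\nu}dX$, for integers $s\geq0$ we have
\begin{equation}\label{trace}
\|U^\flat\|_{H^s(\R^N)}\lesssim h^{-\nu}\|U\|_{H^{s+2}(\MM)}.
\end{equation}
Implicit constants never depend on $h$, nor on the parameter $T$ introduced below. The Fourier coefficients of $f$ in $\theta$ are denoted by $[f]_n$, $n\in\Z^r$.

\subsection{Analysis of the phases}

For $n\in\Z^r$, put
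\[
\xi_n=n\cdot\vv k,\qquad
\Phi_n^\pm=\pm\Lambda(\xi_n)-n\cdot\vv\omega,\qquad\text{where}\quad
\Lambda(\xi)=\xi\,\frac{1-a\xi^2}{1+b\xi^2}.
\]
We shall use profiles $U=(\z,\vv v)$ of the form
\begin{equation}\label{ansatz}
\z=\z_\av+\sum_n(p_n^++p_n^-)e^{in\cdot\theta},\qquad
\vv v=\vv v_\av+\na_h\phi,\qquad
\phi=\sum_n\frac{p_n^+-p_n^-}{i\xi_n}e^{in\cdot\theta}.
\end{equation}
The sums are finite and only involve $n$ with $\xi_n\ne0$. The \emph{amplitudes} $p_n^\pm(t,X)$ satisfy $p_{-n}^\pm=\overline{p_n^\pm}$. The \emph{mean} $u_\av=(\z_\av,\vv v_\av)(t,X)$ is real and curl-free. Thus $U$ is real and curl-free.

The mean of the residual is the curl-free function
\begin{equation}\label{Rav}
R_\av=(1-b\Delta_h)\p_tu_\av+L_hu_\av+[Q_h(U,U)]_0.
\end{equation}
Every term of $[Q_h(U,U)]_0$ has a factor $\sqrt h$, because $Q_h$ is in divergence form. The rest of $\mathcal R(U)$ equals $\bigl(\sum_{n\ne0}R_ne^{in\cdot\theta},\na_h\sum_{n\ne0}S_ne^{in\cdot\theta}\bigr)$, where
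\begin{align*}
R_n&=\bigl[(1-b\Delta_h)D_t\z+(1+a\Delta_h)\Delta_h\phi+\na_h\cdot(\z\vv v)\bigr]_n,\\
S_n&=\bigl[(1-b\Delta_h)D_t\phi+(1+a\Delta_h)\z+\tfrac12|\vv v|^2\bigr]_n.
\end{align*}
When $\xi_n\neq0$, these two quantities are equivalent to $R_n^\pm=(R_n\pm i\xi_nS_n)/(2+2b\xi_n^2)$.

\begin{lemma}\label{lem:res}
Let $Z^\pm=\sum_np_n^\pm e^{in\cdot\theta}$ and $\tilde v=v_\av^1+Z^+-Z^-$. Then
\begin{equation}\label{Rpm}
R_n^\pm=\p_tp_n^\pm+i\Phi_n^\pm p_n^\pm
+\frac{i\xi_n}{2(1+b\xi_n^2)}\Bigl[\z\tilde v\pm\tfrac12\tilde v^2\Bigr]_n+r_n^\pm.
\end{equation}
The remainder $r_n^\pm$ is a finite sum, with coefficients bounded uniformly in $h$, of terms of two types:
\begin{itemize}
\item $h$ times a derivative in $(t,X)$ of $p_n^+$ or $p_n^-$;
\item $\sqrt h$ times the product of an $X$-derivative of an amplitude and an $X$-derivative of an amplitude or of the mean.
\end{itemize}
Derivatives of order zero are allowed. If $u_\av=0$, then
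\begin{equation}\label{flux}
\z\tilde v+\tfrac12\tilde v^2=\tfrac32(Z^+)^2-Z^+Z^--\tfrac12(Z^-)^2,\qquad
\z\tilde v-\tfrac12\tilde v^2=\tfrac12(Z^+)^2+Z^+Z^--\tfrac32(Z^-)^2.
\end{equation}
\end{lemma}

\begin{proof}
On the $n$-th harmonic we have $D_t=\p_t-in\cdot\vv\omega$ and
\[
\Delta_h=-\xi_n^2+h\bigl(2i\xi_n\p_{X_1}+\p_{X_2}^2+h\p_{X_1}^2\bigr).
\]
The linear parts of $R_n,S_n$ involve space derivatives only through $\Delta_h$, and $[\z]_n\pm i\xi_n[\phi]_n=2p_n^\pm$. This gives the linear terms. For the quadratic terms, use $\vv v=(\tilde v+h\p_{X_1}\phi,\ v_\av^2+\sqrt h\,\p_{X_2}\phi)$, and note that a product of two means does not contribute when $n\ne0$. Finally, \eqref{flux} follows by expanding the squares.
\end{proof}

We say that $(n,\pm)$ is \emph{resonant} if $\Phi_n^\pm=0$.

\begin{lemma}\label{lem:phase}
Let $a=1$, $b\ge0$ and $r=1$. There is $k\in(\frac12,1)$ such that, for $\vv k=k$ and $\vv\omega=\Lambda(k)$, the resonant pairs with $n\ne0$ are exactly $(\pm1,+)$ and $(\pm2,-)$.
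\end{lemma}

\begin{proof}
The function $V(\xi)=(1-\xi^2)/(1+b\xi^2)$ is even, decreases strictly on $(0,\infty)$, and vanishes at $1$. Hence $V(k)+V(2k)$ is positive at $k=\frac12$ and negative at $k=1$. At its zero, we have $\Phi_n^+=nk(V(nk)-V(k))$ and $\Phi_n^-=-nk(V(nk)-V(2k))$. The claim follows by monotonicity.
\end{proof}

\subsection{Two linear problems}\label{sec:classes}

Fix $\delta\in(0,\frac14)$ with $1/\delta\notin\mathbb N$. We consider families of functions of $(t,X)\in[-T,-1]\times\R^N$, indexed by
\begin{equation}\label{param}
T\ge2,\qquad0<h\le T^{-1-\delta}.
\end{equation}
In particular $h\le|t|^{-1-\delta}$. Define
\[
\cT(X)=e^{\langle X\rangle},\qquad\tau(t,X)=\cT(X)-t\ge|t|.
\]
Then $|\p_X^\beta\tau|\lesssim\tau$ for every $\beta$, and
\begin{equation}\label{tauL2}
\|\tau^{-1}(t)\|_{L^2_X}\lesssim|t|^{-1}\log(2+|t|).
\end{equation}
We write $f\in\cS^m$, respectively $f\in\cM^m$, if for all $j$ and $\beta$
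\[
|\p_t^j\p_X^\beta f|\lesssim\tau^{-1}|t|^{1-m-j/2},\qquad\text{respectively}\qquad
\|\p_t^j\p_X^\beta f(t)\|_{L^2_X}\lesssim|t|^{-m-j/2}.
\]
Both scales decrease with $m$ and are stable under $\p_X$, and $\tau^{-1}\in\cS^1$. The Leibniz rule, the Sobolev embedding and \eqref{tauL2} give
\begin{equation}\label{rules}
\cS^m\cdot\cS^{m'},\ \cS^m\cdot\cM^{m'}\subset\cS^{m+m'},\qquad
\cM^m\cdot\cM^{m'}\subset\cM^{m+m'},\qquad
\cS^m\subset\cM^{m'}\ \text{ if }m'<m.
\end{equation}
In both scales, $\p_t$ raises the index by $\frac12$, multiplication by $h$ raises it by $1+\delta$, and multiplication by $\sqrt h$ raises it by $\frac{1+\delta}2$. In particular,
\begin{equation}\label{rules2}
\sqrt h\,\cS^m\subset\cS^{m+\frac12}\cap\cM^{m+\frac12}.
\end{equation}

The first problem is the linearization of \eqref{SHG} at $A_1=A_2=\tau^{-1}$.

\begin{lemma}\label{lem:ode}
Let $m>1$, $m\ne2$, and $F_1,F_2\in\cS^{m+1}$. There are $B_1,B_2\in\cS^m$ such that
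\[
\p_tB_1=\tau^{-1}(\overline{B_1}+B_2)+F_1,\qquad\p_tB_2=2\tau^{-1}B_1+F_2.
\]
\end{lemma}

\begin{proof}
The real and imaginary parts solve systems with the matrices $\tau^{-1}\left(\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right)$ and $\tau^{-1}\left(\begin{smallmatrix}-1&1\\2&0\end{smallmatrix}\right)$. A constant change of basis reduces them to
\[
\p_ty=\lambda\tau^{-1}y+F,\qquad\lambda\in\{2,-1,1,-2\},\quad F\in\cS^{m+1}.
\]
Write $\tau'=\tau(t',X)$. For $t_0=-T$ or $t_0=-1$, a solution is $y=\int_{t_0}^t(\tau'/\tau)^\lambda F(t')\,dt'$. All $X$-derivatives of the kernel are bounded by a constant times the kernel. Hence
\begin{equation}\label{yint}
|\p_X^\beta y|\lesssim\tau^{-1}\int_I(\tau'/\tau)^{\lambda-1}|t'|^{-m}\,dt',
\end{equation}
where $I$ is the set of $t'$ between $t_0$ and $t$ with $(t',X)\in\operatorname{supp}F$. We need the integral to be $O(|t|^{1-m})$.

With $t_0=-T$ we have $1\le\tau'/\tau\le|t'|/|t|$. This settles the case $\lambda\le1$, and the case $\lambda=2$, $m>2$.

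Let $\lambda=2$ and $1<m<2$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and split
\[
F=\chi(|t|/\cT)F+\bigl(1-\chi(|t|/\cT)\bigr)F.
\]
Both parts belong to $\cS^{m+1}$. For the first part we take $t_0=-T$. On its support $\tau'\le3\cT\le3\tau$, which gives the required bound. For the second part we take $t_0=-1$. On its support $\tau'\le2|t'|$, so the integral in \eqref{yint} is at most
\[
\frac2{|t|}\int_1^{|t|}\varrho^{1-m}\,d\varrho\lesssim|t|^{1-m}.
\]
The bounds on time derivatives follow from the equation by induction.
\end{proof}

The second problem governs the mean.

\begin{lemma}\label{lem:mean}
Let $m>0$, and let $F\in\cM^{m+1}$ be real and curl-free. The solution $y(t,X)$ of
\[
(1-b\Delta_h)\p_ty+L_hy=F,\qquad y(-T)=0,
\]
is real and curl-free, and belongs to $\cM^m$.
\end{lemma}

\begin{proof}
The Fourier multiplier $G=(1-b\Delta_h)^{-1}L_h$ is skew-adjoint and preserves real, curl-free functions. Thus
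\[
\|\p_X^\beta y(t)\|_{L^2}\le\int_{-T}^t\|\p_X^\beta F(t')\|_{L^2}\,dt'\lesssim|t|^{-m}.
\]
Since $y$ is independent of $\theta$, we have $\|Gy\|_{H^l}\lesssim\sqrt h\,\|y\|_{H^{l+3}}$ for every $l$. As $\sqrt h\le|t|^{-1/2}$, the bounds on time derivatives follow from the equation by induction.
\end{proof}

\section{Symmetrization of the system}

\subsection{The linearized system}

The next lemma holds both on $\R^N$, with the operators $\p_t,\na$, and on $\MM$, with $D_t,\na_h$. Its proof only uses integration by parts for commuting derivations. We drop the index $h$ and set
\[
\|Y\|_*^2=\|Y\|_{L^2}^2+\|\na Y\|_{L^2}^2.
\]

\begin{lemma}\label{lem:energy}
Let $U=(\z,\vv v)$ solve \eqref{sys} or \eqref{sing}, with $\|U\|_{L^\infty}\le M$. Let $Y=(z,\vv w)$ be curl-free and satisfy
\[
(1-b\Delta)D_tY+LY+2Q(U,Y)=F.
\]
There is a quadratic form $E_U(Y)\sim\|Y\|_*^2$ such that
\begin{equation}\label{energy}
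\frac d{dt}E_U(Y)\lesssim\bigl(\|U\|_{W^{3,\infty}}\|Y\|_*+\|F\|_*\bigr)\|Y\|_*.
\end{equation}
The constants depend only on $M$, $b$ and $|\vv k|$.
\end{lemma}

\begin{proof}
If $b>0$, take $E_U(Y)=\|Y\|_{L^2}^2+b\|\na Y\|_{L^2}^2$. The operator $L$ is skew-adjoint and $\|Q(U,Y)\|_{L^2}\lesssim\|U\|_{W^{1,\infty}}\|Y\|_*$, so \eqref{energy} follows.

Let $b=0$, so that $a=1$. With $F=(f,\vv g)$, the equations read
\[
D_tz+(1+\Delta)\na\cdot\vv w+\na\cdot(\z\vv w+z\vv v)=f,\qquad
D_t\vv w+(1+\Delta)\na z+\na(\vv v\cdot\vv w)=\vv g.
\]
Since $\vv w$ is curl-free, $\Delta\vv w=\na(\na\cdot\vv w)$ and $\|\na\vv w\|_{L^2}=\|\na\cdot\vv w\|_{L^2}$. We take
\[
E_U(Y)=(M+1)\int|Y|^2+\int\bigl(|\na z|^2+(\na\cdot\vv w)^2\bigr)-\int\z|\vv w|^2.
\]
Let $\equiv$ denote equality up to terms bounded by the right-hand side of \eqref{energy}. As before, $\frac d{dt}\int|Y|^2\equiv0$. In the second integral the terms with constant coefficients cancel, and
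\[
\frac12\frac d{dt}\int\bigl(|\na z|^2+(\na\cdot\vv w)^2\bigr)
\equiv\int\Delta z\,\na\cdot(\z\vv w)+\int\Delta z\,\na\cdot(z\vv v)-\int(\na\cdot\vv w)\,\Delta(\vv v\cdot\vv w).
\]
The parts of highest order in the last two terms are $-\frac12\int\vv v\cdot\na|\na z|^2$ and $-\frac12\int\vv v\cdot\na(\na\cdot\vv w)^2$. After an integration by parts, both terms are $\equiv0$.

The equation for $U$ gives $\|D_t\z\|_{L^\infty}\lesssim\|U\|_{W^{3,\infty}}$. Therefore
\[
-\frac12\frac d{dt}\int\z|\vv w|^2\equiv\int\z\vv w\cdot\na\Delta z=-\int\Delta z\,\na\cdot(\z\vv w).
\]
This cancels the only remaining term. For $Y$ of finite norm $\|Y\|_*$, the computation is justified by mollification and Friedrichs' commutator lemma.
\end{proof}

\subsection{Main propositions}\label{sec:props}

For data in $\cH^s$, $s\ge5$, system \eqref{sys} has a solution in $C([0,t_1];\cH^s)$, where $t_1>0$ depends only on the norm of the data. If $b>0$, this is immediate, because $(1-b\Delta)^{-1}Q$ is bounded on $H^s$. If $b=0$, it is proved in \cite{BCS2} for $N=1$ and in \cite[Theorem 1]{LPS} for $N=2$.

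The difference $W=u-u'$ of two solutions satisfies
\begin{equation}\label{diff}
(1-b\Delta)\p_tW+LW+2Q(u,W)=Q(W,W),\qquad\|Q(W,W)\|_{H^1}\lesssim\|W\|_{W^{2,\infty}}\|W\|_{H^1}.
\end{equation}
Uniqueness thus follows from Lemma \ref{lem:energy}.

We next apply the lemma to $\p^\alpha u$ for $|\alpha|\le s-1$. The source is $Q(u,u)$ if $\alpha=0$, and otherwise a combination of the terms $Q(\p^\beta u,\p^{\alpha-\beta}u)$ with $0<\beta<\alpha$. By the Gagliardo--Nirenberg inequalities, its $H^1$ norm is $\lesssim\|u\|_{W^{1,\infty}}\|u\|_{H^s}$. Hence, if $\|u\|_{W^{3,\infty}}\le M$ on $[0,t]$, then
\begin{equation}\label{tame}
\|u(t)\|_{H^s}\le Ce^{Ct}\|u(0)\|_{H^s},\qquad C=C(s,M,b).
\end{equation}
In particular, $T^*$ does not depend on $s$, and the solution continues as long as it is bounded in $W^{3,\infty}$.

\begin{proposition}\label{prop:super}
Let $u,u'\in C([0,t_1];\cH^s)$ solve \eqref{sys}. Let $|x_j|\to\infty$, and set $u_j^\app=u+u'(\cdot,\cdot-x_j)$. If $u_{0,j}-u_j^\app(0)\to0$ in $\cH^s$, then $T^*(u_{0,j})>t_1$ for large $j$, and the corresponding solutions satisfy
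\[
u_j-u_j^\app\to0\quad\text{in }C([0,t_1];H^{9/2}).
\]
\end{proposition}

Taking $u'=0$ gives continuous dependence on the data.

\begin{proof}
The difference $W_j=u_j-u_j^\app$ satisfies \eqref{diff}, with $u_j$ in place of $u$ and with the additional source $-2Q(u,u'(\cdot,\cdot-x_j))$. This source tends to $0$ in $L^1(0,t_1;H^1)$. As long as $\|W_j\|_{W^{3,\infty}}\le1$, estimate \eqref{tame} bounds $W_j$ in $H^s$, and Lemma \ref{lem:energy} shows that $W_j=o(1)$ in $H^1$. By interpolation, $W_j=o(1)$ in $H^{9/2}\subset W^{3,\infty}$. A continuity argument completes the proof.
\end{proof}

The next proposition turns approximate profiles into exact ones. Its constants do not involve the volume $h^{-2\nu}$.

\begin{proposition}\label{prop:stab}
There is $C_*$, depending only on $b$ and $|\vv k|$, with the following property. Let $U^\app\in C^1([t_0,t_1];H^\infty(\MM))$ be real and curl-free. Let $\rho$ be a continuous function such that
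\[
\|U^\app(t)\|_{W^{10,\infty}(\MM)}\le\rho(t)\le1,
\]
and suppose that, on $[t_0,t_1]$,
\begin{equation}\label{edef}
e(t):=C_*\int_{t_0}^t\exp\Bigl(C_*\int_{t'}^t\rho\Bigr)\|\mathcal R(U^\app)(t')\|_{H^9(\MM)}\,dt'<\rho(t).
\end{equation}
Then \eqref{sing} has a curl-free solution $U\in C([t_0,t_1];H^8(\MM))$ with $U(t_0)=U^\app(t_0)$, and
\[
\|U(t)-U^\app(t)\|_{H^8(\MM)}\le e(t).
\]
\end{proposition}

\begin{proof}
Put $\tn W^2=\sum_{|\alpha|\le8}\|\p^\alpha W\|_*^2$, where $\p=\p_{X,\theta}$. We first prove the estimate. For $W=U-U^\app$, we have
\[
(1-b\Delta_h)D_t\p^\alpha W+L_h\p^\alpha W+2Q_h(U,\p^\alpha W)=F_\alpha-\p^\alpha\mathcal R(U^\app).
\]
Here $F_0=Q_h(W,W)$, and for $\alpha\ne0$,
\[
F_\alpha=-2\sum_{0<\beta\le\alpha}\binom\alpha\beta Q_h(\p^\beta U^\app,\p^{\alpha-\beta}W)
-\sum_{0<\beta<\alpha}\binom\alpha\beta Q_h(\p^\beta W,\p^{\alpha-\beta}W).
\]
Each product in $F_\alpha$ or $\na_hF_\alpha$ contains at most ten derivatives. A factor $W$ carries at most nine of them, and if it carries nine, one of them is $\na_h$. Since $\na_h$ has bounded coefficients, every such factor is bounded in $L^2$ by $C\tn W$. In a product of two factors $W$, one carries at most five derivatives. It is bounded in $L^\infty$ by $C\tn W$, because $\dim\MM\le4$. Consequently
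\[
\|F_\alpha\|_*\lesssim(\rho+\tn W)\tn W.
\]
As long as $\tn W\le\rho$, we have $\|U\|_{W^{3,\infty}}\lesssim\rho$. By Lemma \ref{lem:energy}, the quantity $\mathcal E=(\sum_{|\alpha|\le8}E_U(\p^\alpha W))^{1/2}\sim\tn W$ then satisfies
\[
\frac d{dt}\mathcal E\lesssim\rho\,\mathcal E+\|\mathcal R(U^\app)\|_{H^9}.
\]
For a suitable $C_*$, Gronwall's lemma gives $\tn{W(t)}\le e(t)<\rho(t)$. This closes the continuity argument.

It remains to see that \eqref{sing} can be solved locally, for a time depending only on the norm $\tn\cdot$ of the data. This follows by Friedrichs' method. Let $J_l$ be the orthogonal projection on the frequencies of size at most $l$ in $(X,\theta)$. Replacing $Q_h$ by $J_lQ_h$ gives an ordinary differential equation in the range of $J_l$. In the proof of Lemma \ref{lem:energy}, the projection drops out of the integrals with constant coefficients. It does not affect the term $\int\z\vv w\cdot\na\Delta z$, which comes from the linear part of the equation. In the remaining terms one uses that $J_l$ is bounded on Sobolev spaces, and one estimates $D_t\z$ in $H^3(\MM)$. The computation above, with $U^\app=0$, thus gives local bounds independent of $l$. One passes to the limit by local compactness.
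\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $a=1$ and $r=1$. The number $k$ is given by Lemma \ref{lem:phase}, and $\delta,T,h$ are as in Subsection \ref{sec:classes}.

\subsection{Ansatz for the explosive wave}

Let $g_n=k/(2+2bn^2k^2)$ for $n=1,2$. We write the resonant amplitudes as
\[
p_1^+=\frac{A_1}{\sqrt{g_1g_2}},\qquad p_2^-=-\frac{iA_2}{g_1}.
\]
Suppose that the mean and the non-resonant amplitudes vanish. By \eqref{flux},
\[
[\z\tilde v+\tfrac12\tilde v^2]_1=-\overline{p_1^+}\,p_2^-,\qquad
[\z\tilde v-\tfrac12\tilde v^2]_2=\tfrac12(p_1^+)^2.
\]
Formula \eqref{Rpm} then becomes
\begin{equation}\label{resres}
R_1^+=\frac{\p_tA_1-\overline{A_1}A_2}{\sqrt{g_1g_2}}+r_1^+,\qquad
R_2^-=-\frac{i(\p_tA_2-A_1^2)}{g_1}+r_2^-.
\end{equation}
We recognize \eqref{SHG}, which is solved by $A_1=A_2=\tau^{-1}$. Let $U^0$ be the corresponding profile. Its first component is
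\begin{equation}\label{lead}
\z^0=\frac2\tau\Bigl(\frac{\cos\theta}{\sqrt{g_1g_2}}+\frac{\sin2\theta}{g_1}\Bigr).
\end{equation}
We call a profile $U$ of the form \eqref{ansatz} \emph{admissible} if the amplitudes of $U-U^0$ belong to $\cS^{1+\delta}$, and its mean belongs to $\cM^{1+\delta}$ and vanishes at $t=-T$.

\subsection{Approximate solutions of arbitrary order}

\begin{proposition}\label{prop:wkb}
For every $m=1+j\delta$, with $j\ge1$ an integer, there is an admissible profile such that
\begin{equation}\label{Pm}
R_n^\pm\in\cS^{m+1}\quad(n\ne0),\qquad R_\av\in\cM^{m+1+\delta}.
\end{equation}
Its degree in $\theta$ is bounded independently of $T$ and $h$.
\end{proposition}

\begin{proof}
We describe three corrections of an admissible profile, and then iterate them. Each correction is made for $n>0$ and extended to $n<0$ by conjugation. We use \eqref{Rav}, Lemma \ref{lem:res}, \eqref{rules} and \eqref{rules2} throughout.

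\medskip
{\bf Step 1. The resonant amplitudes.} Suppose that $R_1^+,R_2^-\in\cS^{m+1}$, with $m\ge1+\delta$ and $m\ne2$. Apply Lemma \ref{lem:ode} with
\[
F_1=-\sqrt{g_1g_2}\,R_1^+,\qquad F_2=-ig_1R_2^-,
\]
and add the resulting $B_1,B_2\in\cS^m$ to $A_1,A_2$. By \eqref{resres}, the time derivatives of the $B_i$ and their principal interactions with $U^0$ cancel $R_1^+$ and $R_2^-$. What remains in these two residuals consists of:
\begin{itemize}
\item products of some $B_i$ or $\overline{B_i}$ with the mean or an amplitude of the new difference $U-U^0$, which lie in $\cS^{m+1+\delta}$;
\item terms in $h\cS^m\subset\cS^{m+1+\delta}$;
\item terms in $\sqrt h\,\cS^{m+1}\subset\cS^{m+3/2}$.
\end{itemize}
The new resonant residuals therefore lie in $\cS^{m+1+\delta}$. The non-resonant residuals change by elements of $\cS^{m+1}$, and $R_\av$ changes by an element of $\sqrt h\,\cS^{m+1}\subset\cM^{m+3/2}$.

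\medskip
{\bf Step 2. The non-resonant amplitudes.} Suppose that all non-resonant $R_n^\pm$ lie in $\cS^{m+1}$, with $m\ge1$. Only finitely many of them are nonzero. Add $-R_n^\pm/(i\Phi_n^\pm)\in\cS^{m+1}$ to the corresponding $p_n^\pm$. The second term in \eqref{Rpm} cancels the old residual. The time derivative of the correction lies in $\cS^{m+3/2}$, and all other new terms in \eqref{Rpm} lie in $\cS^{m+2}$.

The new non-resonant residuals therefore lie in $\cS^{m+3/2}$. The resonant ones change by elements of $\cS^{m+2}$, and $R_\av$ changes by an element of $\cM^{m+5/2}$.

\medskip
{\bf Step 3. The mean.} Suppose that $R_\av\in\cM^{m+1+\delta}$, with $m\ge1$. Apply Lemma \ref{lem:mean} with $F=-R_\av$, and add the resulting $y\in\cM^{m+\delta}$ to the mean. The new mean residual is
\[
2Q_h(u_\av,y)+Q_h(y,y)\in\cM^{m+1+2\delta}.
\]
Each $R_n^\pm$ changes by an element of $\cS^1\cdot\cM^{m+\delta}\subset\cS^{m+1+\delta}$.

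\medskip
{\bf Step 4. The iteration.} All three corrections preserve admissibility. For $U^0$, the resonant residuals lie in $\cS^{2+\delta}$ by \eqref{resres}, the others lie in $\cS^2$, and $R_\av\in\cM^{5/2}$. Since $2\delta<\frac12$, Step 2 with $m=1$ produces a profile satisfying \eqref{Pm} with $m=1+\delta$.

Assume that \eqref{Pm} holds for $m=1+j\delta$. Then $m\ne2$, because $1/\delta\notin\mathbb N$. After Steps 1 and 2, all the $R_n^\pm$ lie in $\cS^{m+1+\delta}$, and $R_\av$ is still in $\cM^{m+1+\delta}$. Step 3 then gives \eqref{Pm} with $m+\delta$ in place of $m$.
\end{proof}

\subsection{The exact solution}

\begin{proposition}\label{prop:exact}
There are $T_0\ge5$ and $\eta>0$, depending only on $N$, $b$ and $\delta$, with the following property. For $T$ large and $0<h\le T^{-1-\delta}$, system \eqref{sys} has a smooth curl-free solution on $[-T,-T_0]$ such that
\begin{gather}
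|\p_x^\beta u(-T,x)|\lesssim\frac1{T+e^{\langle X\rangle}}\quad\text{for every }\beta,\qquad X=(hx_1,\sqrt h\,x_2),\label{data}\\
\operatorname{meas}\{x\,:\,\z(-T_0,x)>\eta\}\gtrsim h^{-2\nu}.\label{final}
\end{gather}
In particular, for every $s$,
\begin{equation}\label{dataHs}
\|u(-T)\|_{H^s}\lesssim h^{-\nu}\,T^{-1}\log T.
\end{equation}
\end{proposition}

\begin{proof}
Let $C_0$ be such that $\|U^0(t)\|_{W^{10,\infty}}\le C_0/|t|$. Fix $m=1+j\delta\ge2C_0C_*+3$, and let $U^\app$ be given by Proposition \ref{prop:wkb}. Since $\cS^{m+1}\subset\cM^m$, we have
\[
\|U^\app-U^0\|_{W^{10,\infty}}\le C|t|^{-1-\delta},\qquad\|\mathcal R(U^\app)\|_{H^9}\le C|t|^{-m}.
\]
If $T_0$ is large, we may take $\rho(t)=2C_0/|t|$ on $[-T,-T_0]$ in Proposition \ref{prop:stab}. Then
\[
e(t)\le C\int_{|t|}^\infty\Bigl(\frac\varrho{|t|}\Bigr)^{2C_0C_*}\varrho^{-m}\,d\varrho\le C'|t|^{-2}.
\]
The constants do not depend on $T_0$, $T$ or $h$, so \eqref{edef} holds for $T_0$ large. We obtain an exact profile $U$ on $[-T,-T_0]$ with
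\begin{equation}\label{close}
\|U(t)-U^0(t)\|_{L^\infty(\MM)}\le C|t|^{-1-\delta}.
\end{equation}

By \eqref{trace}, $u=U^\flat$ is a solution of \eqref{sys} in $C([-T,-T_0];\cH^6)$. At $t=-T$ the mean of $U$ vanishes and its amplitudes are those of $U^\app$, which lie in $\cS^1$. This gives \eqref{data}. Estimate \eqref{dataHs} follows from \eqref{tauL2}, and $u$ is smooth by \eqref{tame}.

Finally, let $t=-T_0$, $|X|\le1$ and $\theta\in[0,\frac\pi3]+2\pi\Z$. Then $\tau\le2T_0$, so \eqref{lead} and \eqref{close} give
\[
\z\ge\frac1{2T_0\sqrt{g_1g_2}}-CT_0^{-1-\delta}>\eta:=\frac1{4T_0\sqrt{g_1g_2}},
\]
provided $T_0$ is large. For small $h$, the corresponding set of points $x$ has measure $\gtrsim h^{-2\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Take $\delta=\frac29$, and let $\eta_0$ be the constant $\eta$ of Proposition \ref{prop:exact}. Then $(1+\delta)\nu\le\frac{11}{12}$. Given $\alpha<1$, choose $\alpha'$ with $\max(\alpha,\frac{11}{12})<\alpha'<1$, and put $h=T^{-\alpha'/\nu}$. Condition \eqref{param} holds. By \eqref{dataHs}, the data are $O(T^{\alpha'-1}\log T)$ in every $H^s$. After a time $T-T_0$, the set in \eqref{final} has measure $\gtrsim T^{2\alpha'}$. It remains to let $T\to\infty$, translate in time and undo the scaling, which for fixed $\epsilon$ only changes the constants.

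(2) Given $0<\beta<1-\nu$, take $h=T^{-1-\delta}$, with $\delta$ so small that the right-hand side of \eqref{dataHs} is $O(T^{-\beta})$. For $\epsilon\le1$, undoing the scaling multiplies $H^s$ norms by at most $C\epsilon^{-q}$, where $q=1-\frac N4+\frac s2$, and it multiplies times by $\sqrt{a\epsilon}$. We can therefore take $T=C'\epsilon^{-q/\beta}$. The height $\eta/\epsilon$ is exceeded at a time $O(\epsilon^{1/2-q/\beta})$. As $\beta\to1-\nu$, the number $q/\beta-\frac12$ tends to $s+1$ if $N=1$, and to $2s+\frac32$ if $N=2$.
\end{proof}

\begin{remark}\label{rem:decay}
Let $p>\frac{N+1}2$ and $0\leq\beta<\frac{3-N}4$, and take $h=T^{-1-\delta}$ with $\delta$ small. By \eqref{data} and the bound $\langle x\rangle\le h^{-1}\langle X\rangle$, the data tend to zero in $W^{s,p}$ and in $\langle x\rangle^{-\beta}H^s$ for every $s$. On the plane, a stability theorem for the rest state thus cannot assume only smallness in these spaces with $p>\frac32$ and $\beta<\frac14$.
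\end{remark}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{The category argument}

Both proofs use the following observation. Let $G_j$, $j\ge1$, be open subsets of $\cH^s$ such that
\begin{equation}\label{closure}
\{u_0\,:\,T^*(u_0)=\infty\}\subset\overline{G_j}\qquad\text{for every }j.
\end{equation}
The boundary of an open set is closed and nowhere dense. Hence $\mathcal G=\cH^s\setminus\bigcup_j\p G_j$ is a dense $G_\delta$. By \eqref{closure}, every $u_0\in\mathcal G$ with $T^*(u_0)=\infty$ belongs to all the $G_j$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $G_j$ be the set of $u_0\in\cH^s$ for which there is $t\in(j,T^*(u_0))$ with
\begin{equation}\label{Gj}
\sup_x\epsilon\z(t,x)>\eta_0,\qquad\|\z(t)\|_{L^2}>t^{1-1/j}.
\end{equation}
It is open by Proposition \ref{prop:super}, so it suffices to prove \eqref{closure}.

Let $T^*(u_0)=\infty$ and $\mu>0$. Theorem \ref{thm1}, applied with $\alpha>1-1/j$, gives a solution $u'$ with $\|u'(0)\|_{H^s}<\mu$ that satisfies \eqref{Gj} at some time $t_1>j$. Let $|x_l|\to\infty$, and let $u_l$ be the solution with datum $u_0+u'(0,\cdot-x_l)$. By Proposition \ref{prop:super}, $u_l$ exists beyond $t_1$ for large $l$, and
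\[
u_l(t_1,\cdot+x_l)\rightharpoonup u'(t_1)\quad\text{weakly in }H^{9/2}.
\]
The convergence is also locally uniform, and the $L^2$ norm is weakly lower semicontinuous. Thus $u_l$ satisfies \eqref{Gj} at $t_1$ for large $l$. Since $\mu$ is arbitrary, $u_0\in\overline{G_j}$.
\end{proof}

\subsection{The BBM--BBM system}

We now take $a=0$ and $b=1$ in \eqref{sys}, so that $\Lambda(\xi)=\xi/(1+\xi^2)$.

\begin{proposition}\label{prop:bbm}
Let $s\ge5$ and $0<\sigma\le1$. There are $C_1,c_1>0$ such that, for every $\mu>0$ and every large $K$, system \eqref{sys} has a smooth curl-free solution on some interval $[0,t_1]$ with
\[
\|u(0)\|_{H^s}\le C_1\mu,\qquad\|\z(t_1)\|_{H^\sigma}\ge c_1\mu K^\sigma.
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The resonance.} For large $K$, the intermediate value theorem gives $\kappa\in(0,1)$ with
\[
\Lambda(\kappa)=\Lambda(K)+\Lambda(K-\kappa).
\]
This relation implies $K\kappa\to2$ as $K\to\infty$. Put
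\[
(k_1,k_2,k_3)=(K,\kappa-K,-\kappa),\qquad
(\omega_1,\omega_2,\omega_3)=(\Lambda(k_1),-\Lambda(k_2),\Lambda(k_3)).
\]
Both triples sum to zero, and $K(\omega_1,\omega_2,\omega_3)\to(1,1,-2)$. We use profiles with $r=2$, $\vv k=(k_1,k_2)$ and $\vv\omega=(\omega_1,\omega_2)$. Let $n_1=(1,0)$, $n_2=(0,1)$ and $n_3=(-1,-1)$. The amplitudes
\[
A_1=p_{n_1}^+,\qquad A_2=p_{n_2}^-,\qquad A_3=p_{n_3}^+
\]
are resonant.

Up to conjugation, their quadratic interactions produce the harmonics $0$, $n_j$, $2n_j$ and $n_j-n_l$ with $j\ne l$. The nonzero ones have $\xi_n\ne0$, and they give no other resonance:
\begin{itemize}
\item at $n_j$, the phase of the opposite sign is $-2\omega_j\ne0$;
\item at $2n_j$, we have $|\Lambda(2k_j)|<2|\omega_j|$;
\item at $n=n_1-n_3$ and $n=n_2-n_3$, we have $K|\Lambda(\xi_n)|\to1$ and $K|n\cdot\vv\omega|\to3$;
\item at $n=n_1-n_2$, these two limits are $\frac12$ and $0$.
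\end{itemize}

\medskip
{\bf Step 2. The amplitude equations.} By \eqref{Rpm} and \eqref{flux}, the principal parts of the three resonant residuals vanish if
\[
\p_tA_j=\tfrac i2\,\omega_j\overline{A_l}\,\overline{A_{l'}},\qquad\{j,l,l'\}=\{1,2,3\}.
\]
Let $\Omega=\frac12\sqrt{\omega_1\omega_2}$, and define
\[
f_j(t)=\frac{\sqrt{\omega_j/|\omega_3|}}{\cosh\Omega t}\quad(j=1,2),\qquad f_3(t)=-\tanh\Omega t.
\]
Then $f_j'=\frac12\omega_jf_lf_{l'}$. Fix $\chi\in C_c^\infty(\R^N;[0,1])$ equal to $1$ on the unit ball, and choose $S>0$ with $\cosh\Omega S\ge K^s$. For a small $\eta>0$, the functions
\[
A_j(t,X)=-i\eta\chi(X)\,f_j\bigl(\eta\chi(X)t-S\bigr),\qquad0\le t\le t_1:=S/\eta,
\]
solve the amplitude equations. We define $h$ by $\eta h^{-\nu}=\mu$, and let $\eta\to0$ with $K,S,\mu$ fixed. Since $\nu<1$, we have $h=o(\eta)$.

\medskip
{\bf Step 3. The exact solution.} Let $U^0$ be the profile with these amplitudes and zero mean. Its non-resonant residuals contain principal quadratic terms of size $\eta^2$. By Step 1 we can divide them by $-i\Phi_n^\pm$, which gives correctors of size $\eta^2$ that cancel them. The time derivatives of the correctors are $O(\eta^3)$. The corrected profile $U^\app$ has compact support in $X$ and satisfies
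\[
\|U^\app\|_{W^{10,\infty}}=O(\eta),\qquad
\|\mathcal R(U^\app)\|_{H^9}=O(\eta^3+\eta h+\eta^2\sqrt h)=o(\eta^2)
\]
on $[0,t_1]$. Proposition \ref{prop:stab} applies with $\rho=C\eta$ and $e=o(\eta)$. By \eqref{trace}, it yields a solution $u$ of \eqref{sys} such that
\[
\|u(t_1)-(U^0)^\flat(t_1)\|_{H^6}=o(\eta h^{-\nu})=o(1).
\]
Also $\|u(0)-(U^0)^\flat(0)\|_{H^s}=o(1)$, since $u(0)=(U^\app)^\flat(0)$.

As $h\to0$, the Fourier transforms of the six waves in $(U^0)^\flat$ concentrate at the distinct points $\pm(k_j,0)$. At $t=0$, we have $|A_3|\le\eta\chi$ and $|A_1|,|A_2|\le\eta K^{-s}\chi$. Hence $\limsup\|u(0)\|_{H^s}\le C\mu$, with $C$ independent of $K$. At $t=t_1$, we have $|A_1|\ge\eta/2$ on the unit ball. Hence $\liminf\|\z(t_1)\|_{H^\sigma}\ge\frac12\mu K^\sigma$. Taking $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By scaling, it suffices to treat \eqref{sys}. Let $G_j$ be the set of $u_0\in\cH^s$ such that $\|\z(t)\|_{H^{1/j}}>j$ for some $t<T^*(u_0)$. It is open by Proposition \ref{prop:super}. By Proposition \ref{prop:bbm}, it contains arbitrarily small data. Adding a distant translate of such a datum, as in the proof of Theorem \ref{thm2}, gives \eqref{closure}. Finally, a global solution whose datum lies in every $G_j$ is unbounded in $H^\sigma$ for every $\sigma>0$.
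\end{proof}

\begin{thebibliography}{99}

\bibitem{AABCW} A. A. Alazman, J. P. Albert, J. L. Bona, M. Chen and J. Wu, \emph{Comparisons between the BBM equation and a Boussinesq system}, Adv. Differential Equations 11 (2006), 121--166.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008), 485--541.

\bibitem{BFM} R. Bianchini, L. Franzoi and A. Maspero, \emph{Nonlinear instability of internal waves in the two-dimensional Boussinesq equations}, arXiv:2612.05988.

\bibitem{BC} J. L. Bona and M. Chen, \emph{Singular solutions of a Boussinesq system for water waves}, J. Math. Study 49 (2016), 205--220.

\bibitem{BCS1} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I: Derivation and linear theory}, J. Nonlinear Sci. 12 (2002), 283--318.

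\bibitem{BCS2} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II: The nonlinear theory}, Nonlinearity 17 (2004), 925--952.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. 178 (2005), 373--410.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, arXiv:1509.07797.

\bibitem{Ca} R. A. Cairns, \emph{The role of negative energy waves in some instabilities of parallel flows}, J. Fluid Mech. 92 (1979), 1--14.

\bibitem{Ch} T. M. Cherry, \emph{Some examples of trajectories defined by differential equations of a generalised dynamical type}, Trans. Cambridge Philos. Soc. 23 (1925).

\bibitem{CRS} B. Coppi, M. N. Rosenbluth and R. N. Sudan, \emph{Nonlinear interactions of positive and negative energy modes in rarefied plasmas (I)}, Ann. Physics 55 (1969), 207--247.

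\bibitem{CA} A. D. D. Craik and J. A. Adam, \emph{`Explosive' resonant wave interactions in a three-layer fluid flow}, J. Fluid Mech. 92 (1979), 15--33.

\bibitem{GG} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{Gu} O. Gu\`es, \emph{D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires}, Asymptotic Anal. 6 (1993), 241--269.

\bibitem{Ha} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 51--113.

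\bibitem{KM} C. Kwak and C. Mu\~noz, \emph{Local energy decay for small radial solutions of the two-dimensional Hamiltonian $abcd$ Boussinesq system}, arXiv:2611.23995.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Well-posedness of strongly dispersive two-dimensional surface waves Boussinesq systems}, arXiv:1103.4159.

\bibitem{LT} Y. Lu and B. Texier, \emph{A stability criterion for high-frequency oscillations}, arXiv:1307.4196.

\bibitem{MSZ} M. Ming, J.-C. Saut and P. Zhang, \emph{Long-time existence of solutions to Boussinesq systems}, SIAM J. Math. Anal. 44 (2012), 4078--4100.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface waves type Boussinesq systems II}, arXiv:1511.08824.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

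\bibitem{SX1} J.-C. Saut and L. Xu, \emph{Long time existence for a strongly dispersive Boussinesq system}, arXiv:1909.08298.

\bibitem{SX2} J.-C. Saut and L. Xu, \emph{Long time existence for a two-dimensional strongly dispersive Boussinesq system}, arXiv:2009.03050.

\bibitem{ST} A. Tesfahun and S. Selberg, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.

\end{thebibliography}

\end{document}
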